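\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand\res{\mathord{\restriction}}
\newcommand\Hull{\operatorname{Hull}}
\newcommand\Th{\operatorname{Th}}
\newcommand\ult{\operatorname{ult}}
\newcommand\ran{\operatorname{ran}}
\newcommand\crit{\operatorname{crit}}
\newcommand\cf{\operatorname{cf}}
\newcommand\im{\text{``}}
\newcommand\hd[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand\sub[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand\done[1]{\ \ $\blacksquare$ {\tiny\ \ #1}}

\begin{document}
\title{$\square_\kappa$ in $L[\vec E]$ with long extenders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hd{Definition 0.}
Let $\kappa$ be an infinite cardinal and $2\le\chi\le\kappa$. The principle $\square_{\kappa,<\chi}$ says that one can assign to each limit $\nu<\kappa^+$ a nonempty family $\mathcal F_\nu$ of fewer than $\chi$ clubs in $\nu$, each of order type at most $\kappa$, so that $C\cap\bar\nu\in\mathcal F_{\bar\nu}$ whenever $C\in\mathcal F_\nu$ and $\bar\nu\in\lim(C)$. The case $\chi=2$ is Jensen's $\square_\kappa$.

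A cardinal $\lambda$ is {\bf subcompact} if for every $A\subseteq\lambda^+$ there are $\mu<\lambda$ and an elementary $j:(H_{\mu^+},\bar A)\to(H_{\lambda^+},A)$ with critical point $\mu$. It is {\bf $1$-subcompact} if the same holds with $\mu^{++}$ and $\lambda^{++}$ in place of $\mu^+$ and $\lambda^+$.

\bigskip

Jensen \cite{J} proved $\square_\kappa$ in $L$. Schimmerling \cite{Sch} proved $\square_{\kappa,<\omega}$ in iterable $1$-small Mitchell--Steel models, leaving $\square_\kappa$ open. Schimmerling and Zeman \cite{SchZ} settled the problem for short extenders: in such models, $\square_\kappa$ holds exactly when $\kappa$ is not subcompact. They use Jensen's indexing; see \cite{F} for the translation. Steel and Trang \cite{StT} have announced the same result for least branch hod mice, whose extenders are also short.

Fine structure for long extenders, at the level of $\kappa^+$-supercompactness, is due to Woodin, to Neeman and Steel \cite{NSt}, and to Schlutzenberg \cite{Sz1}. The closest earlier result is Voellmer's \cite{V}. For Neeman--Steel models whose extenders have only finitely many long generators, he proved that the two-club principle $\square_{\kappa,<3}$ holds exactly when $\kappa$ is neither subcompact nor the successor of a $1$-subcompact cardinal.

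Here we obtain full $\square_\kappa$ at this level, with no restriction on generators. We use the hierarchy of \cite{Sz1}, and ``premouse'' has that meaning throughout. This hierarchy is expected to be translatable into that of \cite{NSt}, but we neither prove nor use a translation. Call $W$ {\bf weakly iterable} if every countable premouse that embeds $\Sigma_1$-elementarily into a passive level of $W$ is $(0,\omega_1,\omega_1+1)^*$-iterable.

\hd{Theorem 1.}
Let $W=L[\vec E]$ be a weakly iterable premouse satisfying ZFC, with long extenders allowed. In $W$, the following are equivalent for every infinite cardinal $\kappa$.
\begin{itemize}
\item[(a)] $\square_\kappa$.
\item[(b)] $\square_{\kappa,<\kappa}$.
\item[(c)] $\kappa$ is neither subcompact nor the successor of a $1$-subcompact cardinal.
\item[(d)] $\{\nu<\kappa^+\mid E_\nu\ne\emptyset\}$ is nonstationary.
\end{itemize}

\hd{Corollary 2.}
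Let $W$ be as above and let $\kappa$ be an infinite cardinal with $\kappa^{+W}=\kappa^+$. If $\square_\kappa$ fails in $V$, then in $W$ either $\kappa$ is subcompact or $\kappa$ is the successor of a $1$-subcompact cardinal.

\bigskip

The corollary is immediate, since a $\square_\kappa$-sequence of $W$ is then one in $V$.

The difficulty in (d)$\Rightarrow$(a) is that a bounded hull of an active level may have a partial top extender. Such a hull can be converted into a level, but one must decide from that level alone which partial extender to recover. In \cite{Sch} finitely many candidates are kept, and in \cite{SchZ} one is selected by the theory of strong divisors. We mostly use instead the inverse collapse of one solidity hull: the last one that is cofinal. Its critical point is at least $\kappa$, and its definition does not distinguish short from long extenders. Lemma 1.13 shows that it retains enough information. We also need a form of Dodd solidity for long extenders, which is Lemma 1.9.

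Several ingredients are borrowed. Lifting a collapsing level by a partial extender comes from \cite{Sch}. Our low cuts are the divisors of \cite{SchZ} with empty parameter, and the limit argument in Lemma 1.17 is theirs. Lemma 1.3 adapts a calculation of Zeman \cite{Z2}. Composing with the short part of a long extender, as at the end of Lemma 1.16, is taken from \cite{Sz1} and \cite{Sz2}. The thinning in Definition 1.14 is Jensen's. The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) follow arguments of Burke and Jensen; see \cite{Bu}, \cite{SchZ} and \cite{BF}.

\hd{Proof of Theorem 1.}
Work in $W$. We use general fine structure as in \cite{Z1}, including reducts, extension of embeddings and generalized solidity witnesses. The level of $N$ of height $\beta$ is $N|\beta$, and $N\|\beta$ is that level without its top extender. An active ordinal is not a cardinal in any longer level. We say $\delta$ is a {\bf local successor} of $\vartheta$ if $\vartheta$ is the largest cardinal of $N\|\delta$. If $\vartheta$ is the largest cardinal of $N$, then $\vartheta^{+N}$ denotes the height of $N$. A premouse has {\bf limit height} if it has no largest proper level. Finite sets of ordinals are listed in decreasing order.

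We need four facts from \cite{Sz1}. The first three are part of the definition of premouse in \S2.1 there. The fourth is the passive, degree $0$ case of the solidity theorem of \S3.3.

\sub{(P1)}
Let $N$ be active with top extender $F$ and let $\mu=\crit(F)$. Put $\theta=\mu$ if $F$ is short and $\theta=\mu^+$ if $F$ is long, computing successors in $N$. Put
$$D=N\|\theta^+,\qquad j=j_N:D\to N^*=\ult(D,F),\qquad\lambda=j(\mu).$$
The passive part of $N$ is an initial segment of $N^*$. Its height is $\lambda^{+N^*}$ if $F$ is short, or is long with a largest generator $\eta>\lambda$. Otherwise $F$ has {\bf limit type}: its generators are cofinal in $\lambda^{+N^*}$ and the height is $\lambda^{++N^*}$.

If $F$ is long, its proper segments $F\res\beta$ with $\beta\ge\lambda$ are on the sequence of $N$. In all cases, therefore, $j\res\theta\in N^*$, and so $j\res y\in N^*$ for each $y\in D$. When $\eta$ exists, put $F_\downarrow=F\res\eta$.

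Let $s=\emptyset$ if $F$ is short and $s=\{\eta\}$ if $\eta$ exists. A {\bf cutpoint} is a $\bar\lambda\in(\mu,\lambda)$ such that $j(f)(a,s)<\bar\lambda$ whenever $\ran(f)\subseteq\mu$ and $a\in[\bar\lambda]^{<\omega}$. For each cutpoint, $F\res(\bar\lambda\cup s)$ is on the sequence. If there is a largest cutpoint $\lambda_J$, this extender is $F_J$. We say $N$ has {\bf type A/B} if $F$ is not of limit type and its cutpoints are bounded in $\lambda$. The language of $N$ names $F_J$ and $F_\downarrow$; let $c^N$ be the set of those that exist.

\sub{(P2)}
Proper levels are sound and solid. If $N$ is a proper level with $F$ short, then $F$ is Dodd-sound. That is, if $\rho$ is least such that $F\res(\rho\cup t)\notin N$ for some finite $t$, and $t$ is the least such set, then $\rho\cup t$ generates $F$ and each $F\res(t_k\cup t\res k)$ is in $N$.

\sub{(P3)}
Let $L$ be a proper level of a premouse $W'$. Suppose $H,k\in W'$, where $H$ is an $(n+1)$-sound potential premouse, $k:H\to L$ is $n$-lifting and preserves $p_1,\dots,p_n$, and $\rho=\rho_{n+1}^H\le\crit(k)$. Then either $H\trianglelefteq L$, or $\rho$ is active and $H\lhd\ult(W'|\rho,E_\rho)$.

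\sub{(P4)}
A passive $(0,\omega_1,\omega_1+1)^*$-iterable premouse $Q$ is either $1$-solid and $1$-universal, or {\bf stretched-solid}. The latter implies the following, where $\rho=\rho_1^Q$, $\zeta=\min p_1^Q$ and $z=p_1^Q\setminus\{\zeta\}$. The parameter $z$ is solid, as is $z\cup\{\beta\}$ for each $\beta<\zeta$. The ordinal $\zeta$ indexes a total short extender $E$ with $\rho=\crit(E)^{+Q}$. There are a $1$-sound $H$ with $\rho_1^H=\rho$ and $H\|\rho^{+H}=Q\|\rho^{+Q}$, and a $\Sigma_1$-elementary $k:H\to Q$ with $k(p_1^H)=z$, such that $E$ is the short extender derived from $k$. In particular $\zeta=\sup k\im\rho$.

\medskip

The {\bf ambient models} are $W$ and, recursively, the models $N^*$ for $N$ an active proper level of an ambient model. By weak iterability and elementarity, each is a wellfounded premouse satisfying ZF$^-$. For the same reason, it satisfies the conclusion of (P4) for the collapses of its $\Sigma_1$-substructures of passive proper levels.

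A {\bf structure} is an acceptable amenable $J$-structure $A$ in a finite language. We also allow a cofinal set of {\bf distinguished elements}, treated as additional constants. The symbols $\prec$, $\Hull$ and $\Th$ refer to $\Sigma_1$ formulas unless we say otherwise. In a nontransitive substructure $Q$, an ordinal $\beta$ used as a set of parameters stands for $\beta\cap Q$. For $Y\prec A$ and a set $x$ of ordinals, put
$$Y[x]=\{f(a)\mid f\in Y,\ a\in[x]^{<\omega}\cap\operatorname{dom}(f)\}.$$

The {\bf parameter of $A$ over $\vartheta$} is the least finite $p$ with $A=\Hull(\vartheta\cup p)$, if there is one. Put $X_k=\Hull(p_k\cup p\res k)$. A generating $p$ disjoint from $\vartheta$ is least exactly when $p_k\notin X_k$ for all $k$. We call $p_k$ {\bf thin} if $X_k$ is bounded in $A$. In that case $\Th(p_k\cup p\res k)\in A$.

\hd{Lemma 1.1.}
Let $Y\prec A$.
\begin{itemize}
\item[(a)] $Y[x]$ is a $\Sigma_0$-substructure in which $Y$ is cofinal. If $Y$ is cofinal in $A$, then $Y[x]=\Hull(Y\cup x)$. If $\tau\in Y$ is regular in $A$ and $x\subseteq\sup(Y\cap\tau)$, then $\sup(Y[x]\cap\tau)=\sup(Y\cap\tau)$.
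\item[(b)] Suppose $Y$ is cofinal, $r\subseteq Y$ is finite, $\Hull(\beta\cup r)$ is bounded and $\Hull(\beta'\cup r)$ is cofinal. Then $Y$ meets $[\beta,\beta')$. In particular, if $p_k$ is thin and $p\res k\subseteq Y$, then $p_k\in Y$.
\item[(c)] Let $p$ be the parameter of $A$ over $\vartheta$, let $r$ be a top segment of $p$, and let $q$ be a finite set of ordinals $\ge\vartheta$ lying below $r$. Suppose no proper cofinal substructure contains $\vartheta\cup r\cup q$. Suppose each $q_k$ is omitted by a cofinal $Y_k\prec A$ containing $q_k\cup q\res k\cup r$. Then $q\subseteq p$, and all elements of $p\setminus(r\cup q)$ are thin.
\end{itemize}

\hd{Proof of 1.1.}
Clause (a) is the usual \L o\'s argument. For (b), choose a stage $S_u\in Y$ of the hierarchy of $A$ that includes $\Hull(\beta\cup r)$. Choose $S_v\in Y$ in which some Skolem term, at some $(a,r)$ with $a\subseteq\beta'$, is seen to have a value outside $S_u$. The least $\max(a)$ for which this happens in $S_v$ is in $Y\cap[\beta,\beta')$.

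For (c), suppose inductively that $p\res l$ consists of $r$, $q\res k$ and thin ordinals. If $q_k$ exists, then $p\res l\subseteq Y_k$ by (b), so $p_l$ exists and $p_l\ge q_k$. If $p_l$ exists and is not $q_k$, then $X_l$ is proper and contains $\vartheta\cup r\cup q$, so it is bounded.\done{Lemma 1.1}

\medskip

Suppose $Y\prec A$, $Y\cap\gamma$ is cofinal in $\gamma$, and $Y$ contains a regular cardinal of $A$ that is at least $\gamma$. Let $\gamma^*=\min(Y\setminus\gamma)$ and $\tau=\cf^A(\gamma^*)$. Let $C\in Y$ be a normal cofinal map $\tau\to\gamma^*$, and let $\beta=\sup(Y\cap\tau)$. We call $(C,\tau,\beta)$ a {\bf ladder of $Y$ at $\gamma$}. Then $C\im\beta$ is a club in $\gamma$ contained in $Y[\beta]$, and
$$Y[\beta]\cap\tau=\beta,\qquad\qquad\beta=\tau\iff\gamma\in Y.$$

\hd{Definition 1.2.}
Let $N$ be a proper level of an ambient model, and $\vartheta$ a cardinal of $N$ with $\rho^N_{n+1}\le\vartheta<\rho_n^N$. We define the {\bf code} $A$ of $N$ over $\vartheta$. If $n=0$, $N$ is active and $\theta^+\le\vartheta$, then $A$ is $N^*$ with the elements of $\ran(j)$ distinguished. This is an {\bf extender code}; its hulls are the sets $\ran(j)[x]$. Otherwise $A$ is the $n$th reduct of $N$, which is $N$ itself if $n=0$. This is a {\bf reduct code}. Its {\bf marker} is the least finite set of its ordinals that names solidity witnesses for $p_1^N,\dots,p_n^N$.

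Write $p(A)$ for the parameter of $A$ over $\vartheta$. For a reduct code this is $p_{n+1}^N\setminus\vartheta$, which is solid. If $\delta$ is a local successor of $\vartheta$ and not a cardinal, the {\bf code for $\delta$} is the code over $\vartheta$ of the first level of height $\ge\delta$ that projects to $\vartheta$ or below. Then $\delta=\vartheta^{+A}$.

\medskip

For an extender code, each $(j\im(D\|\delta))[\vartheta\cup p(A)]$ with $\delta<\theta^+$ is an element of $N^*$ of size $\vartheta$. Hence
\begin{equation}\label{cof}
\text{an increasing cofinal map $\theta^+\to\vartheta^{+A}$ is definable over $N$.}
\end{equation}
If $\vartheta$ is not the largest cardinal of $N$, then $N$ has type A/B, because $\vartheta\cup p(A)$ generates $F$. Let $F(\beta,s)$ be the function $y\mapsto\{a\in[\beta]^{<\omega}\mid a\cup s\in j(y)\}$ on $D$. Let $F(\beta,s)\res\delta$ be its restriction to $D\|\delta$. When a parameter $t$ is understood, put $F_k=F(t_k,t\res k)$.

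\hd{Lemma 1.3.}
Let $N$ be a potential premouse of type A/B, let $\theta^+\le\vartheta$, and let $t$ be the parameter of $N^*$ over $\vartheta$. Then the parameter of $N$ over $\vartheta$ is $\{t_k\mid c^N\subseteq X_k\}$. It is solid if and only if $F_k\in N$ for all these $k$.

\hd{Proof of 1.3.}
For $x\supseteq\theta^+$ we have $\Hull^N(x)=N\cap\Hull^{N^*}(x\cup c^N)$. In the long case this uses that $j\res\theta$ is computed from $F_\downarrow$. If $c^N\not\subseteq X_k$, write $c^N=j(f)(a,t\res k)$ with $a\subseteq t_k+1$. The least possible $\max(a)$ for this $f$ is $t_k$, so $t_k\in\Hull^{N^*}(t\res k\cup c^N)$. Thus the stated set generates $N$, and its solidity hulls are the corresponding $X_k\cap N$. The theory of such a hull and $F_k$ compute each other.\done{Lemma 1.3}

\hd{Lemma 1.4.}
Let $L$ be a proper level of an ambient model $W'$, and let $Q$ be a $\Sigma_0$-substructure of a code $A$ of $L$. Suppose $\vartheta+1\subseteq Q$, and $Q$ belongs to an initial segment of $W'$ in which $\vartheta$ is a cardinal. Suppose $Q$ has a parameter $q$ over $\vartheta$. In each of the following cases, $Q$ collapses to the code over $\vartheta$ of a level of $W'$.
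\begin{itemize}
\item[(a)] $A$ is a reduct code over $\vartheta'$, and $Q=Y[x]$ where $\vartheta'\in Y\prec A$ and $x\subseteq\vartheta'$. Also $\vartheta\le\vartheta'$, $Q$ contains the marker, and $q$ is solid in $Q$.
\item[(b)] $A=L^*$, $\theta^+\le\vartheta$, $L$ has type A/B and $c^L\subseteq Q$. Also $F_k\in Q$ whenever $c^L\subseteq X_k$.
\item[(c)] $A=L^*$, $\theta^+\le\vartheta\le\lambda$, and every $F_k$ is in $Q$. If $F$ is long, then $q_0$ exists and exceeds $\lambda$.
\end{itemize}
In (b) and (c), $X_k$ and $F_k$ are formed from $q$ in $L^*$.

\hd{Proof of 1.4.}
In each case we embed a potential premouse $H$ into a level, where $H$ is generated over $\vartheta$ by a solid parameter. Our assumption that $\vartheta$ is a cardinal makes the projectum of $H$ exactly $\vartheta$ and makes $\vartheta$ passive. Then (P3) applies.

(a) By downward extension of embeddings, $Q$ collapses to the $n$th reduct of a structure $H$ with an $n$-lifting map into $L$. The marker makes $H$ $n$-sound. The structure obtained in the same way from $Y$ is a potential premouse, and $H$ is a degree $n$ ultrapower of it. So $H$ is a potential premouse, except possibly when $n=0$ and $L$ is active. In that case $L$ has type A/B and $\vartheta'<\theta^+$. By 1.1(a), $Y$ is cofinal in $Q$ at $\theta^+$ and at $\lambda$. The first fact makes the top extender of $H$ total, and the second prevents new cutpoints.

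(b) Here $Q\cap L=\Hull^L(\vartheta\cup q)$. Its collapse $H$ is a potential premouse, $H^*$ is the collapse of $Q$, and Lemma 1.3 gives solidity.

(c) We reduce to (b) using (P1). If $F$ is long, then $q_0$ is a generator, and we replace $L$ by the level with extender $F\res(q_0+1)$. If now $\vartheta=\lambda$, then $Q=L^*$ and we are done. Otherwise let $\zeta=\max((q\cap\lambda)\cup\{\vartheta\})$. If there is a cutpoint above $\zeta$, replace $L$ by the level given by the least one. In both replacements $Q$ lies in the range of the factor map, so we may pull it back.

Now all cutpoints are at most $\zeta$, so $L$ has type A/B. If $F_\downarrow$ exists, it is computed from $F_0$. Suppose $F_J$ exists. If $\zeta=q_k$, then $F_J$ is computed from $F_k$. Otherwise $\zeta=\vartheta$, which is not a cutpoint since $\vartheta\in Q$; so $F_J\in L\|\vartheta$. Thus $c^L\subseteq Q$.\done{Lemma 1.4}

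\bigskip

The next four lemmas prepare for Lemma 1.9.

\hd{Lemma 1.5.}
Let $U$ be an initial segment of limit height of an ambient model, in which $\theta^+$ exists. Let $x\in U\|\theta^+$, and let $E\in U$ be club in $\theta^+$. There is a successor level $R\lhd U$ with $\rho_1^R=\theta$ and $\theta^{+R}\in E$, such that $\Hull^R(p_1^R)$ contains both $x$ and the largest proper level of $R$.

\medskip

We call a successor level with $\rho_1^R=\theta$ and this last property {\bf $x$-special}.

\hd{Proof of 1.5.}
Take a level $L_0$ that contains $E$ and projects to $\theta^+$. Let $L$ be the next level and $p=p_1^L$. Enlarging $x$, assume that $E$, $L_0$ and the solidity witnesses for $p$ are in $\Hull^L(p\cup\{x\})$. Let $K$ be the club of $\xi\in(\theta,\theta^+)$ such that $\Hull^L(\xi\cup p)\cap\theta^+=\xi$ and $\Th^L(\xi'\cup p)\in U\|\xi$ for all $\xi'<\xi$. Let $\zeta$ be the position of $x$ in the order of construction, and take $\xi\in K$ such that $K\cap\xi$ has order type $\zeta+1$.

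The collapse $\bar L$ of $\Hull^L(\xi\cup p)$ is $1$-sound with projectum $\xi$. The set $K\cap\xi$ is definable over $\bar L$. So is a cofinal $\omega$-sequence in $\xi$, obtained by closing off above $\max(K\cap\xi)$. By \eqref{cof}, $\xi$ is passive. By (P3), $\bar L$ is the first level over which $\xi$ is singular. Thus $\bar L$, $\zeta$ and $x$ are $\Sigma_1$-definable from $\xi$.

Let $R$ be the collapse of $\Hull^L(\theta\cup p\cup\{\xi\})$. The parameter $p\cup\{\xi\}$ is solid there, with $\bar L$ the witness for $\xi$. By (P3), $R\lhd U$, and $R$ is as required.\done{Lemma 1.5}

\hd{Lemma 1.6.}
Let $L$ be a successor level of an ambient model $W'$, and let $Q\prec L$ with $Q\in W'$. Let $s$ be solid in $Q$, with a top segment $r$ such that $\Hull^L(r)$ contains the largest proper level of $L$. Suppose $\beta\in Q$ is a limit ordinal below $s$ and $\Th^L(\beta\cup s)\notin Q$.
\begin{itemize}
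\item[(a)] $\Hull^L(\beta\cup s)$ contains $\Th^L(s_k\cup s\res k)$ for each $s_k\notin r$. It also contains each $\Th^L(\beta'\cup s)$ with $\beta'<\beta$ that belongs to $Q$.
\item[(b)] If $\Th^L(\beta'\cup s)\in Q$ for all $\beta'\in Q\cap\beta$, then in $L$ either $\beta$ is a cardinal or $\cf(\beta)$ is the successor of an inaccessible.
\end{itemize}

\hd{Proof of 1.6.}
The parameter $r$ names a cofinal $\omega$-sequence of stages of $L$. So if a $\Sigma_1$-substructure contains its own version of a theory whose parameters include $r$, that version is the true theory in $L$. We may therefore argue in the collapse of $Q$.

Let $(z,\zeta)$ be the lexicographically least pair with $\Th(\zeta\cup z)\notin Q$. We claim that there are a $1$-sound $H$ and a $\Sigma_1$-elementary $k:H\to Q$ with $k(p_1^H)=z$ and $\sup k\im\rho_1^H=\zeta$. If $Q$ is stretched-solid, this is (P4). Otherwise let $H$ be the core of $Q$, to which (P4) also applies. Suppose $H$ were stretched-solid, as witnessed by $H'$ and $E$. Then $Q$ could compute $\Th^{H'}(\rho\cup p_1^{H'})$ from $k(E)$ and its last solidity witness. This is impossible, since $H'$, $H$ and $Q$ have the same subsets of $\rho=\rho_1^Q$. So $H$ is sound.

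By hypothesis, $s$ is a top segment of $z$, $z\setminus s\subseteq\beta$ and $\zeta\le\beta$. So $\ran(k)\subseteq\Hull(\beta\cup s)$. This range contains the solidity witnesses for $z$, and contains $\Th(\beta'\cup z)$ for cofinally many $\beta'<\zeta$. Each theory in (a) is one of these or a restriction of one. In (b) we have $(z,\zeta)=(s,\beta)$. So $\beta$ is $\rho_1^Q$ or the index of a total short extender.\done{Lemma 1.6}

\hd{Lemma 1.7.}
Let $F$ be long with largest generator $\eta$. Let $j_\downarrow$ be the ultrapower map of $D$ by $F_\downarrow$, and $\gamma=\sup j_\downarrow\im\theta^+$. Let $Y$ be a cofinal $\Sigma_1$-substructure of $N^*$, not required to contain $\ran(j)$, with $(\mu+1)\cup\{\eta\}\subseteq Y$. Suppose $Y$ has a ladder $(C,\tau,\beta)$ at $\gamma$. Then $j\im\theta\subseteq g\im\beta'$ for some $g\in Y[\beta]$ and $\beta'<\beta$.

\hd{Proof of 1.7.}
Work in $N^*$, where $\cf(\beta)=\cf(\gamma)=\theta^+$. If $F_\downarrow$ is not of limit type, it is indexed at $\eta$, and we take $g=j\res\theta$. Otherwise $j_\downarrow:D\to N^*\|\gamma$ and $j_\downarrow(\theta)=\eta$. Since $j_\downarrow$ is continuous at cofinality $\omega$, the set $E=j_\downarrow^{-1}[\ran(C)]$ is unbounded in $\theta^+$. Pick $\delta\in E$ with $|E\cap\delta|=\theta$, and write $j_\downarrow(\delta)=C(\beta')$.

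Let $\phi$ be the least injection $\delta\to\theta$, and for $0<\epsilon<\theta$ let $\psi(\epsilon,\cdot)$ be the least surjection $\mu\to\epsilon$. Every ordinal below $\theta$ has the form $\psi(\phi(\delta'),\xi)$ with $\delta'\in E\cap\delta$ and $\xi<\mu$. So every element of $j\im\theta=j_\downarrow\im\theta$ has the form $j_\downarrow(\psi)(j_\downarrow(\phi)(C(\beta'')),\xi)$ with $\beta''<\beta'$ and $\xi<\mu$. The functions $j_\downarrow(\phi)$ and $j_\downarrow(\psi)$ are $\Sigma_1$-definable from $C(\beta')$ and $\eta$. This gives $g$.\done{Lemma 1.7}

\hd{Lemma 1.8.}
Let $Y$ be fully elementary in an ambient model $W'$, and compute cardinals and cofinalities in $W'$. Let $\vartheta\in Y$ be a limit cardinal or a local successor of one. Let $\iota^*\in Y$ be a local successor of $\vartheta$ of inaccessible cofinality, and suppose $\iota=\sup(Y\cap\iota^*)<\iota^*$. Then the code for $\iota$ is a reduct code. In particular $\iota$ is passive.

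\hd{Proof of 1.8.}
The ordinal $\iota^*$ is not a cardinal. Let $A$ be its code, coming from the level $L\in Y$. If $A$ is a reduct code, then $Y\cap A$ is bounded in $A$ by 1.1(a). So $(Y\cap A)[\vartheta]$ is the hull of $\vartheta\cup p(A)$ in a proper initial part of $A$, and belongs to $A$. By 1.4(a) it collapses to the code for $\iota$.

Suppose $A$ is an extender code. By \eqref{cof}, $\theta^{+L}$ has inaccessible cofinality, so it is not a cardinal. Hence $\theta^{+L}=\vartheta$, $\theta$ is a limit cardinal, and $F^L$ is short. The code for $\vartheta$ over $\theta$ is a reduct code, by \eqref{cof} again. By the first paragraph, $\delta=\sup(Y\cap\vartheta)<\vartheta$ has a reduct code $R$.

Let $Q=(j_L\im R)[\vartheta\cup p(A)]$. Then $Q\in L$ and $\sup(Q\cap\iota^*)=\iota$. Also $Q$ includes $Y\cap L$, so it contains the Dodd solidity witnesses of (P2). Thus $j_L(p(R))\cup p(A)$ is solid in $Q$, and it generates $Q$ over $\vartheta$. Apply 1.4(a) to $Q\subseteq j_L(R)$.\done{Lemma 1.8}

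\hd{Lemma 1.9.}
Let $U$ be an initial segment of limit height of an ambient model, and $\rho$ a cardinal of $U$. Suppose $N\lhd U$ has an extender code over $\rho$, with parameter $t$, and $\rho<\lambda$. Then some set of size $\rho$ in $N^*$ contains $F_k\res\delta$ for all $k<|t|$ and $\delta<\theta^+$.

\hd{Proof of 1.9.}
Clubs and stationary sets are those of $U$. The sets $T_\delta=(j\im(D\|\delta))[\rho\cup t]$ are elements of $N^*$ of size $\rho$, and form a continuous chain with union $N^*$. Call $(\beta,s)$ {\bf covered} if a single $T_{\delta_0}$ contains every $F(\beta,s)\res\delta$. By Fodor's lemma, it suffices that $F(\beta,s)\res\delta\in T_\delta$ for stationarily many $\delta$.

We show by induction on $k$ that $(\alpha,s)=(t_k,t\res k)$ is covered. Let $Y=X_k$ and $\Lambda=\min(Y\setminus\alpha)$, so that $Y[\Lambda]=N^*$. We may assume $F_k\notin N$. Then $F$ is long by (P2), so $t_0=\eta$ and $k\ge1$. By Lemma 1.3, $c^N\not\subseteq Y$.

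\sub{Step 1: $\Lambda$ is a successor cardinal and $\cf(\alpha)=\mu^{++}$ in $N^*$.}
If $F_\downarrow\notin Y$, put $(G,\vartheta,s_G)=(F_\downarrow,\eta,\emptyset)$. This $G$ has limit type, as it is not indexed at $\eta$. Otherwise put $(G,\vartheta,s_G)=(F_J,\lambda_J,\{\eta\})$.

We check that $\vartheta\in Y$ in the second case. Certainly $\lambda_J\le t_1$. If $k=1$, the inequality is strict because $F_1\notin N$. Suppose $k>1$. Since $\lambda_J$ is the largest cutpoint, there is an $f$ with $\ran(f)\subseteq\mu$ such that $j(f)(a,\eta)\ge t_1$ for some $a\subseteq\lambda_J+1$. The least possible $\max(a)$ is $\lambda_J$, which is therefore in $Y$.

Let $\iota$ be the index of $G$. For large $\delta$ with $D\|\delta\prec D$, let $\iota_\delta$ be the successor of $\vartheta$ in the collapse of $(j\im(D\|\delta))[\vartheta\cup s_G]$. These ordinals converge continuously to $\iota$. For a suitable $x$, every $x$-special $R$ satisfies
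\begin{equation}\label{G}
(j\im R)[\vartheta\cup s_G]=\Hull^{j(R)}(\vartheta\cup s_G\cup j(p_1^R)).
\end{equation}
Indeed, it suffices that the right side include $j\im\theta$. This is automatic for $F_\downarrow$. For $F_J$, let $x$ include a function representing $j\res\theta$ from $\lambda_J\cup\{\eta\}$; one exists by (P1) for $F_J$.

By \eqref{G} and Lemma 1.5, unboundedly many $\iota_\delta$ lie in $\Hull(\{\vartheta,\eta\})\subseteq Y$. But $\iota\notin Y$. As $Y[\Lambda]=N^*$, 1.1(a) shows that a ladder of $Y$ at $\iota$ has the form $(C,\Lambda,\alpha)$. So $\cf(\alpha)=\cf(\iota)=\theta^+$. By elementarity, $\min(Y\setminus\iota)$ is a local successor of $\vartheta$. Since $\iota$ is active, Lemma 1.8 shows that $\Lambda$ is a successor cardinal. In particular $\alpha$ is not a cardinal.

\sub{Step 2: choice of $\beta_0$.}
Fix a finite $b\subseteq\alpha$ with $C,\vartheta,|\alpha|\in\Hull(b\cup s)$. This hull is cofinal in $\iota$, hence in $\alpha$. There are $g\in Y$ and $\beta_0<\alpha$ with $j\im\theta\subseteq g\im\beta_0$: use Lemma 1.7 if $G=F_\downarrow$, and $g=j\res\theta$ otherwise. Increase $\beta_0$ to a limit ordinal below $\alpha$ and above $b$ and $|\alpha|$, so that $g\in\Hull(\beta_0\cup s)$, and $\vartheta<\beta_0$ if $\vartheta<\alpha$. Add to $x$ a function representing $g$.

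Consider an $x$-special $R$ with $\delta=\theta^{+R}$ large and $D\|\delta\prec D$. Put $L=j(R)$, $r=j(p_1^R)$ and $Q=(j\im R)[\rho\cup t]\prec L$. For $\beta_0\le\beta\le\alpha$ we have
$$\Hull^L(\beta\cup s\cup r)=(j\im R)[\beta\cup s].$$
Moreover $\Th^L(\beta\cup s\cup r)$ and $F(\beta,s)\res\delta$ compute each other, given $R$, $g$ and $j\res\theta$. So for $\beta\in Q$, the first is in $Q$ exactly when the second is in $T_\delta$. By the induction hypothesis, $r\cup s$ is solid in $Q$.

\sub{Step 3: $(\beta_0,s)$ is covered.}
For $f\in D$, the set $\{j(f)(a,s)\mid a\in[\beta_0]^{<\omega}\}$ belongs to $Y$ and has size less than $\Lambda$. So its intersection with $\iota$ is bounded. Hence for $\delta$ in a club,
$$(j\im R)[\beta_0\cup s]\cap\iota\subseteq\iota_\delta.$$
Take such a $\delta$, and suppose $\Th^L(\beta_0\cup s\cup r)\notin Q$. The theory $w=\Th^L(\vartheta\cup s_G\cup r)$ is in $Q$, being computed from $G$ and $R$. By 1.6(a), $w\in\Hull^L(\beta_0\cup s\cup r)$. (If $G=F_J$ and $k>1$, restrict the witness for $t_1$.) But $w$ computes $\iota_\delta$ by \eqref{G}, a contradiction. Lemma 1.5 supplies stationarily many such $\delta$.

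\sub{Step 4: $(\alpha,s)$ is covered.}
Take $\delta$ so large that $Q$ contains every $F(\beta_0,s)\res\delta'$. For cofinally many $\beta<\alpha$ there is a bijection $|\alpha|\to\beta$ of the form $j(f)(b,s)$. For these $\beta$, we can compute $F(\beta,s)\res\delta$ from $f$, $b$, $\delta$ and $F(\beta_0,s)\res\delta'$ with $\delta'$ large. Since $D\subseteq Q$, it follows that $\Th^L(\beta\cup s\cup r)\in Q$ for all $\beta\in Q\cap\alpha$. Step 1 excludes both alternatives in 1.6(b). So $\Th^L(\alpha\cup s\cup r)\in Q$, that is, $F_k\res\delta\in T_\delta$.\done{Lemma 1.9}

\bigskip

We turn to the construction of the sequence.

\hd{Definition 1.10.}
Let $A$ be a structure and $r$ a finite set of ordinals. Suppose $X=\Hull(\alpha\cup r)$ is cofinal, $\alpha\notin X$, and $X[\Lambda]=A$, where $\Lambda=\min(X\setminus\alpha)$. Then $\alpha$ is a {\bf cut} of $A$ relative to $r$. Put $U=A\|\Lambda^{+A}$. Let $\sigma:\bar U\to U$ invert the collapse of $X\cap U$, and let $\gamma$ be the height of $\bar U$. The {\bf cut structure} is $(U,\sigma,\alpha)$, with the graph of $\sigma$ as a predicate, $\alpha$ as a constant, and no distinguished elements.

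\hd{Lemma 1.11.}
Suppose $U$ has limit height.
\begin{itemize}
\item[(a)] $\sigma$ is cofinal and the cut structure is amenable. Its cofinal substructures are cofinal in $\gamma$.
\item[(b)] If $Y\prec A$ and $r\cup\{\alpha,\Lambda\}\subseteq Y$, then $Y\cap U\prec(U,\sigma,\alpha)$. If $Y$ is cofinal, then $\Lambda\in Y$ is automatic and $Y\cap U$ is cofinal.
\item[(c)] If $A$ is a code, every $P\lhd\bar U$ is a level of $U$ when $\alpha$ is passive, and of $\ult(U|\alpha,E_\alpha)$ when $\alpha$ is active.
\end{itemize}

\hd{Proof of 1.11.}
The map $\sigma$ is cofinal by 1.1(a). Cofinally many $P\lhd\bar U$ project to $\alpha$. For these, $\sigma\res P$ inverts the collapse of the fully elementary hull of $\alpha$ in $\sigma(P)$. So $\sigma\res P\in U$, and it is computed from $\sigma(P)$ and $\alpha$. This gives (a), and (P3) gives (c).

If $A$ has no distinguished elements, the set of these maps $\sigma\res P$ is $\Sigma_1$ in $\alpha,\Lambda,r$, since membership in $X$ is. If it has them, then $\Hull(r\cup\{\Lambda\})$ already contains cofinally many $\sigma(P)$. Either way $Y\cap U\prec(U,\sigma,\alpha)$. A cofinal $Y$ contains a subset of $X$ having $\Lambda$ as an element, namely the values of one Skolem term on $\alpha\cup r$ found by some stage. So it contains $\Lambda$, and it is cofinal in $U$ by 1.1(a).\done{Lemma 1.11}

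\bigskip

Assume (d). We may assume $\kappa>\omega$. Fix a club $K\subseteq\kappa^+$ of passive $\nu>\kappa$ such that $W\|\nu$ is fully elementary in $W\|\kappa^+$. Call a cofinal substructure $Y$ {\bf low} if $Y\cap(\kappa+1)$ is an ordinal less than $\kappa$, its {\bf trace}. By 1.1(b):
\begin{itemize}
\item[$(\dagger)$] In a structure generated by $\kappa\cup p$, if some low substructure with trace $\alpha$ contains $p$, then $\Hull(\alpha\cup p)$ is low with trace $\alpha$.
\end{itemize}

\hd{Definition 1.12.}
For $\nu\in K$, let $A=A_\nu$ be the code for $\nu$ over $\kappa$, and let $p=p(A)$. A {\bf low cut} is an $\alpha$ such that $\Hull(\alpha\cup p)$ is low with trace $\alpha$; it is a cut relative to $p$. The low cuts form a closed bounded subset of $\kappa$. A {\bf high cut} is a $p_k$ that is not thin; it is a cut relative to $p\res k$. Partition $K$ as follows.
\begin{itemize}
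\item $\nu\in K_{low}$ if there is a low cut. Then $M_\nu$ is the cut structure of the largest one.
\item $\nu\in K_{high}$ if there is no low cut, there is a high cut, and the least high cut has $\cf^A(\gamma)\le\kappa$. Then $M_\nu$ is its cut structure.
\item $\nu\in K_{hull}$ otherwise. Then $M_\nu=A$.
\end{itemize}

If $A$ is an extender code, then $\nu\notin K_{hull}$. To see this, note that $\kappa<\lambda$ since $\nu$ is passive. If $p=\emptyset$, then $F$ is short and $\mu$ is a low cut. Otherwise $p_k=\min p$ is the least high cut. Its $\gamma$ is the supremum of the smaller ordinals
$$\text{o.t.}\big((j\im(D\|\delta))[p_k\cup p\res k]\cap\Lambda^{+A}\big),\qquad\delta<\theta^+.$$
These are computed from the fragments $F_k\res\delta$, so $\cf^A(\gamma)\le\kappa$ by Lemma 1.9.

As usual, $\nu$, the heights of $A$ and $U$, and $\gamma$ all have the same cofinality. The next lemma is the main point.

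\hd{Lemma 1.13.}
Let $\nu\in K_{high}$ have uncountable cofinality. Let $Y\prec M_\nu$ be cofinal, with ladder $(C,\tau,\beta)$ at $\gamma$.
\begin{itemize}
\item[(a)] If $\kappa\subseteq Y$, then $Y=U$.
\item[(b)] $\tau\le\kappa$, and $Y$ is not low.
\end{itemize}

\hd{Proof of 1.13.}
Let $\alpha$ be the least high cut and $r=p\setminus(\alpha+1)$.

\sub{Claim.}
Suppose $Y^+\prec M_\nu$ includes a club subset of $\gamma$. Then $Y'=\Hull^A((Y^+\cap\Lambda)\cup r)$ is cofinal, $p\subseteq Y'$, and $Y'\cap\Lambda=Y^+\cap\Lambda$.

\sub{Proof of Claim.}
Applying $\epsilon\mapsto\sup\sigma\im\epsilon$ to the given club, we obtain a club $E\subseteq Y^+$ in the height of $U$. For each local successor of $\Lambda$ in $E$, its code and the parameter of that code belong to $Y^+$.

Suppose first that $A$ is a reduct code. It is also a reduct code over $\Lambda$. For if $n=0$ and $A$ is active, then $X$ is cofinal in $\theta^+$, so $\theta^+\ne\Lambda$. And $\theta^+<\alpha$ would give $\cf^A(\gamma)=\theta^+>\kappa$, by \eqref{cof} for the collapse of $X$, which belongs to $A$.

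Any countable subset of $A$ is contained in a countable $H\prec A$ with $\sup(H\cap\Lambda^{+A})\in E$. We require $H$ to contain $p$, $\Lambda$, the marker and the solidity witnesses. By 1.4(a), $H[\Lambda]$ collapses to the code for that point of $E$, and $r$ collapses to its parameter. Hence $w_H=\Th^{H[\Lambda]}(\Lambda\cup r)$ is in $Y^+$. These theories have union $\Th^A(\Lambda\cup r)$, so $Y'\cap\Lambda\subseteq Y^+$. If $Y'$ were bounded, take $H$ reaching beyond it and $H'\supseteq H$ reaching beyond $H$. Then $Y^+$ contains a member of $w_{H'}\setminus w_H$. This is a true $\Sigma_1$ statement about $Y'$ with no witness in $Y'$, a contradiction.

Now suppose $A$ is an extender code, so that $Y'$ is cofinal. Given $f\in D$, we show that $Y^+\cap\Lambda$ is closed under those values of $a\mapsto j(f)(a,r)$ that lie below $\Lambda$. Let $x$ include $f$ and functions representing, from $\Lambda\cup r$, the objects $\Lambda$, $j\res\theta$ and an enumeration of the set in Lemma 1.9. By Lemma 1.5 there is an $x$-special $R$ such that $Q=(j\im R)[\Lambda\cup r]$ has $\sup(Q\cap\Lambda^{+A})\in E$. By the choice of $x$, the parameter $j(p_1^R)\cup r$ generates $Q$ over $\Lambda$ and is solid. By 1.4(a), the collapse of $Q$ is a code, so it and the collapse of this parameter belong to $Y^+$. Since $j(f)$ is definable from $j(p_1^R)$, its collapse belongs to $Y^+$ too. This gives the required closure.

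In both cases $r\cup\{\alpha\}\subseteq Y'$. The other elements of $p$ are thin, so $p\subseteq Y'$.\done{Claim}

\medskip

(a) Apply the Claim to $Y[\beta]$. Then $Y'\supseteq\kappa\cup p$, so $\Lambda\subseteq Y[\beta]$. Hence $\beta=\tau$ and $\gamma\in Y$. So $\tau=\cf^U(\gamma)\le\kappa$ and $Y=Y[\beta]$. A cofinal substructure including $\Lambda$ is all of $U$.

(b) If $\tau>\kappa$, then $\gamma\notin Y$, so $\beta<\tau$. By (a), $Y[\kappa]=U$, so $\beta<\kappa$ by 1.1(a). Thus $Y[\beta]$ is low. If $\tau\le\kappa$ and $Y$ is low, then $\tau\subseteq Y$, so again $Y[\beta]=Y$ is low. In either case the Claim and $(\dagger)$ give a low cut of $A$, a contradiction.\done{Lemma 1.13}

\medskip

For such $\nu$, the hull of $\kappa\cup\{\gamma\}$ is cofinal, so it is $M_\nu$. Thus $M_\nu$ has a parameter over $\kappa$, and by (a) all its elements are thin. For $\nu\in K_{low}$ the parameter of $M_\nu$ is empty, since $\bar U\subseteq W\|\kappa$ and $U=\ran(\sigma)[\kappa]$.

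\hd{Definition 1.14.}
Suppose $M_\nu$ is amenable and has a parameter $m$ over $\kappa$. Consider the least $\xi$ such that $\Hull^{M_\nu}(\xi\cup m)$ is cofinal. If $\xi$ is a successor, add $\xi-1$ to the parameter and repeat. This ends with a finite $m_\nu^+\supseteq m$ and an ordinal $\xi_\nu\le\kappa$ that is zero or a limit. For $\xi\le\xi_\nu$ put
$$Y_\xi=\Hull^{M_\nu}(\xi\cup m^+_\nu),\qquad Z_\xi=Y_\xi[\kappa].$$
For $\bar\nu,\nu\in K$, write $\bar\nu\lessdot\nu$ if these objects are defined for both, $\xi_{\bar\nu}<\xi_\nu$, and there is an isomorphism of $M_{\bar\nu}$ onto $Z_{\xi_{\bar\nu}}$ sending $m^+_{\bar\nu}$ to $m_\nu^+$. Put $B_\nu=\{\bar\nu\mid\bar\nu\lessdot\nu\}$.

\medskip

For $\xi\le\xi_{\bar\nu}$, such an isomorphism carries the sets $Y_\xi$ and $Z_\xi$ for $\bar\nu$ onto those for $\nu$. Also, each $Z_\xi$ with $\xi<\xi_\nu$ is an element of $M_\nu$ of size $\kappa$. It follows that
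\begin{equation}\label{coh}
B_\nu\subseteq\nu,\qquad\text{o.t.}(B_\nu)\le\kappa,\qquad\bar\nu\in B_\nu\Rightarrow B_{\bar\nu}=B_\nu\cap\bar\nu.
\end{equation}

For the next three lemmas, fix $\nu\in K$ of uncountable cofinality. Then $\xi_\nu$ has uncountable cofinality and $M_\nu=\bigcup_{\xi<\xi_\nu}Z_\xi$. We let $\xi$ range over the club of limit ordinals below $\xi_\nu$ such that every earlier $Y_{\xi'}$ is bounded in $Y_\xi$. For large $\xi$, the set $\nu_\xi=Z_\xi\cap\nu$ is a local successor of $\kappa$. These ordinals form a club in $\nu$. We show that for large $\xi$ with $\nu_\xi\in K$, the structure $Z_\xi$ collapses to $M_{\nu_\xi}$.

\hd{Lemma 1.15.}
Let $\nu\in K_{hull}$. For large $\xi$, the structure $Q_\xi=Z_\xi$ collapses to the code for $\nu_\xi$. If it has a high cut, then the $\gamma$ of the least one has cofinality greater than $\kappa$ there.

\hd{Proof of 1.15.}
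Here $A$ is a reduct code. Let $Y=Y_{\xi_\nu}$, and let $\tau\in Y$ be regular in $A$ and above $\kappa$. Then $\beta=\sup(Y\cap\tau)$ is at least $\kappa$, since otherwise $Y[\beta]$ would be low. As $Y[\kappa]=A$, we get $\beta=\tau$. In particular, if $n=0$ and $A$ is active, then $\min(Y\setminus\kappa)<\theta^+$. So for large $\xi$, 1.4(a) applies with $\vartheta'=\min(Y\setminus\kappa)$.

For large $\xi$, the same elements of $p$ are thin in $Z_\xi$ as in $A$. Suppose there is a least high cut, so that $\cf^A(\gamma)>\kappa$. By Lemma 1.11, $Y$ has a ladder $(C,\tau,\beta)$ at $\gamma$. Then $\tau>\kappa$, so $\beta=\tau$ and $\gamma\in Y$. For large $\xi$, 1.1(a) gives $\sup(Z_\xi\cap\gamma)=\sup(Y_\xi\cap\gamma)$. By 1.11(b), the cut map of $Z_\xi$ is therefore $\sigma\res(Z_\xi\cap\bar U)$. So its $\gamma$ is the collapse of $\gamma$.\done{Lemma 1.15}

\hd{Lemma 1.16.}
Let $\nu\in K_{low}\cup K_{high}$ and $M_\nu=(U,\sigma,\alpha)$. For large $\xi$ there is a structure $Q_\xi$, collapsing to the code for $\nu_\xi$, in which $\alpha$ is a cut with cut structure $Z_\xi$. If $\nu\in K_{low}$, it is a low cut. If $\nu\in K_{high}$, it is the least high cut, and its $\gamma$ has cofinality at most $\kappa$ in $Q_\xi$.

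\hd{Proof of 1.16.}
Put $Z=Z_\xi$ and $\bar\gamma=\sup(Y_\xi\cap\gamma)<\gamma$. Since $U=\ran(\sigma)[\kappa\cup\{\alpha\}]$ and $Y_\xi\prec M_\nu$,
\begin{equation}\label{Z}
\sigma\cap Z=\sigma\res(Z\cap\bar U\|\bar\gamma),\qquad Z=\ran(\sigma\cap Z)[\kappa\cup\{\alpha\}].
\end{equation}
For large $\xi$ we have $\bar\gamma\in Z$ and $\cf^U(\bar\gamma)\le\kappa$. This is clear if $\nu\in K_{low}$, where $\bar\gamma<\kappa$. Otherwise take a ladder $(C,\tau,\beta)$ of $Y_{\xi_\nu}$ at $\gamma$. Then $\tau\le\kappa$ by 1.13(b), and $\bar\gamma=C(\sup(Y_\xi\cap\tau))$ once $C\in Y_\xi$.

Let $P$ be the code for $\bar\gamma$ over $\alpha$ in $\bar U$. By 1.11(c), $P\in Z$. We may assume $P\in\bar U$. This is only an issue for active levels, which occur for large $\xi$ only if $\bar U$ is a union of ZF$^-$ levels. We shall define a cofinal $B\prec Q$ and a finite $r$ such that
\begin{equation}\label{Q}
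\begin{gathered}
Q=B[\kappa\cup\{\alpha\}],\qquad Q\|\Lambda^{+Q}=Z,\qquad B\cap Z=\ran(\sigma\cap Z),\\
\text{$r$ is the parameter of $B$ over $\alpha$.}
\end{gathered}
\end{equation}

\sub{Case A: $P$ is not an extender code with $\theta^+=\alpha$.}
Put $(R,\vartheta,\pi)=(P,\alpha,\sigma)$. Let $B=\sigma\im(P\cap Z)$, $r=\sigma(p(P))$ and $Q=B[\kappa\cup\{\alpha\}]$. Then \eqref{Q} follows from \eqref{Z}. Let $W'$ be the ambient model of which $U$ is an initial segment.

\sub{Case B: $P$ is an extender code with $\theta^+=\alpha$.}
Let $\vartheta$ be this $\theta$. Then $\Lambda=\vartheta^{+U}>\kappa$, so $\kappa\le\vartheta$ and $\nu\in K_{high}$. Let $R\in Z$ be the code for $\alpha$ over $\vartheta$ in $U$. Let $W'$ be the ambient model underlying $\sigma(P)$, and let $\pi=\sigma(j_P):U\|\Lambda\to W'$. With $t=p(P)$ and $q=\sigma(t)$, put
$$B=(\pi\im(R\cap Z))[(\alpha\cap Z)\cup q],\qquad Q=B[\{\alpha\}].$$
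If $R$ is an extender code, the distinguished elements of $B$ and $Q$ are those of $\ran(\pi\circ j_R)$. Since $\pi$ agrees with $\sigma\circ j_P$ on $U\|\alpha$, we have $B\cap\pi(U\|\alpha)=\sigma\im(P\cap Z)$. This gives the first line of \eqref{Q}.

We claim that no proper cofinal $Y\prec B$ contains $\alpha\cup q\cup\pi(p(R))$. To check this, collapse $P\cap Z$, $R\cap Z$ and $B$. Then $B$ is the ultrapower of $R$ by $j_P$, with map $i\supseteq j_P$. A substructure containing $\alpha\cup t\cup i(p(R))$ and $i\im\vartheta$ is all of $B$. This settles the short case, and shows that $B$ is always finitely generated over $\alpha$. In the long case, $\eta=t_0$ is a cut of $B$ relative to $i(p(R))$, and its $\gamma$ is that of Lemma 1.7. By Lemma 1.11, $Y$ has a ladder $(C,\tau,\beta)$ there. By Lemma 1.7, $i\im\vartheta\subseteq Y[\beta]$, so $Y[\beta]=B$. Hence $\beta=\tau=\alpha$ and $Y=Y[\beta]=B$.

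By 1.1(c), applied with $Y_k=\ran(i)[t_k\cup t\res k]$, the parameter $r$ of $B$ over $\alpha$ consists of $\pi(p(R))$, $q$ and thin ordinals.

Let $G$ be the extender of $\pi$. We claim that
\begin{equation}\label{frag}
G(q_k,q\res k)\res\alpha\in Q\quad\text{for each }k.
\end{equation}
Apply Lemma 1.9 in $U$ to $\sigma(P)$, and pull back by $\sigma$. We get a function $T\in P\cap Z$ with domain $\alpha$ whose range contains each $F^P_k\res\delta$. Let $b(\delta)$ be the least index of this fragment. Then $b\in Z$, since it is definable from $P$ and $T$. The function in \eqref{frag} is $\bigcup_{\delta<\alpha}\sigma(T)(b(\delta))$, so it is in $Q$.

\sub{The parameter of $Q$.}
In both cases $Q\in W'$, and by \eqref{Q}, $\alpha$ is a cut of $Q$ relative to $r$ with cut structure $Z$. If $\nu\in K_{low}$, then $r$ is the parameter of $Q$ over $\kappa$ and $\alpha$ is a low cut.

Suppose $\nu\in K_{high}$. For large $\xi$, the elements of $m$ remain thin in $Z$. So by 1.11(b) and 1.1(b), a cofinal $Y\prec Q$ containing $\kappa\cup r\cup\{\alpha\}$ contains $m$. It then includes $Z$, so it is $Q$. Also $Q$ is generated by $\kappa\cup r\cup\{\alpha,\Lambda\}\cup m$. By 1.1(c), the parameter of $Q$ over $\kappa$ consists of $r$, $\alpha$, and thin ordinals below $\alpha$. Thus $\alpha$ is the least high cut, and its $\gamma$ is the collapse of $\bar\gamma$.

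\sub{$Q$ collapses to a code.}
Suppose $R$ is a reduct code. We check that the parameter of $Q$ is solid. Witnesses for $\pi(p(R))$ come from $R$. Thin ordinals need no argument, and those thin in $B$ are thin in $Q$. The hull for $q_k$ is contained in $(\pi\im(R\cap Z))[q_k\cup q\res k]$, whose theory is computed from $R$ and \eqref{frag}. The hull for $\alpha$ is $B$, whose theory is computed from $P$ and $R$. So 1.4(a) applies to $Q\subseteq\pi(R)$.

Suppose $R$ is the extender code of a level $N$. Then $\theta^{+N}$ is a regular cardinal of $U$. By \eqref{cof} it equals $\cf^U(\bar\gamma)$, so it is at most $\kappa$. The structure $Q$ has no thin parameters. The fragments of $\pi\circ j_N$ belonging to $q_k$ and to $\alpha$ are in $Q$, by the computations just given. There are three possibilities.

First, $\vartheta$ is not the largest cardinal of $N$, and $\theta^{+N}<\crit(\pi)$. Then $L=\pi(N)$ has type A/B and $j_L=\pi\circ j_N$. By Lemma 1.3 for $N$, the hypothesis of 1.4(b) holds at the elements of $\pi(p(R))$ too. So 1.4(b) applies.

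Second, $\vartheta$ is the largest cardinal of $N$. Again $L=\pi(N)$ has $j_L=\pi\circ j_N$, and $\kappa\le\lambda^L$. Here $p(R)$ is empty or is $\{\eta^N\}$, whose fragment is given by $F_\downarrow^N$. So 1.4(c) applies, provided that the parameter of $Q$ reaches above $\lambda^L$ when $F^N$ is long. This is clear if $\eta^N$ exists. If $F^N$ has limit type, then $\vartheta$ is the successor of $\lambda^N$. In Case A this forces $\nu\in K_{high}$ and $\lambda^L<\alpha$. In Case B it forces $F^P$ to be long, and $\lambda^L<q_0$.

Third, $\theta^{+N}>\crit(\pi)$. Then we are in Case B, $G$ is long, $F^N$ is short, they have the same critical point $\mu$, and $\vartheta=\mu^+$. Let $L_0\in Q$ be the level of $W'$ whose extender is the short part of $G$. Let $L=j_{\pi(N)}(L_0)$. This is a level of $W'$ with a short extender, and
$$j_L=j_{\pi(N)}\circ\pi\res(U\|\vartheta)=\pi\circ j_N.$$
So $Q\prec L^*$. The fragments of $j_L$ belonging to $\pi(p(R))$ are computed from $L_0$ and the images of the Dodd solidity witnesses of $N$. So 1.4(c) applies.

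In every case the resulting level projects to $\kappa$, so it is a level of $W$. Its $\kappa^+$ is $\nu_\xi$.\done{Lemma 1.16}

\hd{Lemma 1.17.}
Let $\alpha_0$ be the largest low cut of $A_\nu$, or $0$ if there is none. For large $\xi$, $Q_\xi$ has no low cut above $\alpha_0$.

\hd{Proof of 1.17.}
Suppose that for cofinally many $\xi$ there is a low cut $\mu_\xi>\alpha_0$. Passing to a cofinal set, assume that $\mu_\xi$ is nondecreasing, with supremum $\mu^*$. The hull witnessing $\mu_\xi$ meets $Z_\xi$ in a low substructure of $Z_\xi$; outside $K_{hull}$ this is 1.11(b). This substructure contains $m$, which is $p$, or consists of thin ordinals, or is empty, according to the case. By $(\dagger)$, $\Hull^{Z_\xi}(\mu_\xi\cup m)$ is low in $Z_\xi$ with trace $\mu_\xi$.

The union of these hulls is $Y=\Hull^{M_\nu}(\mu^*\cup m)$. It is cofinal and omits $\kappa$. So $\mu^*<\kappa$, and $Y$ is low with trace $\mu^*$. If $\nu\in K_{hull}$, this gives a low cut of $A_\nu$. If $\nu\in K_{high}$, it contradicts 1.13(b). If $\nu\in K_{low}$, then $\alpha_0^+<\mu^*$, so $\ran(\sigma)\subseteq Y$. Then $X[\mu^*]\cap\Lambda\subseteq Y$, so $\mu^*$ is a low cut of $A_\nu$ above $\alpha_0$. Each case is absurd.\done{Lemma 1.17}

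\bigskip

We can now prove (d)$\Rightarrow$(a). Let $\nu\in\lim(K)$ have uncountable cofinality. By Lemmas 1.15--1.17, $Z_\xi$ collapses to $M_{\nu_\xi}$ for all large $\xi$ in our club with $\nu_\xi\in K$. The parameter of $Z_\xi$ over $\kappa$ is $m$, since a smaller one would generate $m$ and hence $M_\nu$. For large $\xi$, the finitely many bounded hulls used to define $m_\nu^+$ are bounded in $Z_\xi$, while the corresponding cofinal ones, recomputed in $Z_\xi$, include $Y_\xi$. So Definition 1.14, carried out in $Z_\xi$, yields $m_\nu^+$ and $\xi$. That is, $\nu_\xi\lessdot\nu$. Conversely, all large elements of $B_\nu$ arise in this way. Thus a tail of $B_\nu$ is club in $\nu$.

For any $\nu\in K$, put
$$C_\nu=\{\bar\nu\in B_\nu\mid B_\nu\setminus\bar\nu\text{ is closed in }\nu\}.$$
By \eqref{coh}, $C_\nu$ is closed, has order type at most $\kappa$, and satisfies $C_{\bar\nu}=C_\nu\cap\bar\nu$ for $\bar\nu\in C_\nu$. If $\nu\in\lim(K)$ and $C_\nu$ is bounded, then $\cf(\nu)=\omega$ and $\nu$ is not a limit point of any $C_{\nu'}$. In that case replace $C_\nu$ by a cofinal $\omega$-sequence from $K$. Pulling back along the increasing enumeration of $K$ gives a $\square_\kappa$-sequence.

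\medskip

The implication (a)$\Rightarrow$(b) is trivial. For (b)$\Rightarrow$(c), suppose (c) fails and $\mathcal F$ is a $\square_{\kappa,<\kappa}$-sequence. There are a regular uncountable $\bar\kappa<\kappa$ and an elementary $j:(H_{\bar\kappa^+},\bar{\mathcal F})\to(H_{\kappa^+},\mathcal F)$. Let $\nu=\sup j\im\bar\kappa^+$ and $C\in\mathcal F_\nu$. The set $E$ of $\delta$ of cofinality $\omega$ with $j(\delta)\in\lim(C)$ is unbounded in $\bar\kappa^+$. Pick $\delta\in E$ with $|E\cap\delta|=\bar\kappa$. Since $C\cap j(\delta)\in\mathcal F_{j(\delta)}$, we have $E\cap\delta\subseteq\bigcup\bar{\mathcal F}_\delta$. But this is a union of fewer than $\bar\kappa$ sets of order type less than $\bar\kappa$, a contradiction.

For (c)$\Rightarrow$(d), suppose (d) fails. If $\nu$ is an active local successor of $\kappa$, then $\kappa$ is $\lambda(E_\nu)$ or its successor, according as $\kappa$ is a limit or a successor cardinal. Assuming (c), let $A\subseteq\kappa^+$ be the least counterexample to the subcompactness of $\kappa$, or to the $1$-subcompactness of its predecessor, respectively. Take a level $L$ projecting to $\kappa^+$ that is tall enough to verify this. Take an active $\nu$ such that the fully elementary hull of $\nu$ in $L$ contains $A$ and meets $\kappa^+$ in $\nu$. By (P3), its collapse is a level of $\ult(W|\nu,E_\nu)$. So $A\cap\nu$ is the least counterexample in this ultrapower.

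Let $i$ be the ultrapower map and let $i(\bar\kappa)=\kappa$. Being definable from $\kappa$, the set $A\cap\nu$ equals $i(\bar A)$ for some $\bar A$. Then $i$ embeds $(H_{\bar\kappa^+},\bar A)$ elementarily into $(W\|\nu,A\cap\nu)$, and hence into $(H_{\kappa^+},A)$, with the required critical point. This contradicts the choice of $A$.\done{Theorem 1}

\end{document}
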